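# Linear problems with $n$ spectral parameters for the $n$-particle Painlevé systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ and every Calogero coupling we construct explicit linear problems with $n$ spectral parameters for the $n$-particle Painlevé systems I–VI. They follow from one elliptic problem by limits along all arrows of the coalescence diagram, and for $n=1$ they are $2\times2$ problems. An explicit combination of the components of any solution satisfies the non-stationary Schrödinger equation of the quantum $n$-particle system. A generic classical trajectory gives $2^n n!$ independent wave functions in this way. This extends the quantum Painlevé–Calogero correspondence from one particle to any number of particles.

## 1 Introduction

Each Painlevé equation can be written as the Newton equation of a particle in a time-dependent potential. For Painlevé VI this is the Painlevé–Calogero correspondence of Levin and Olshanetsky [1]. Takasaki [2] extended it to the other five equations and introduced their $n$-particle versions, which degenerate as follows:

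$$
\begin{array}{ccccccccc}
&&&\nearrow&\mathrm{IV}&\searrow\\
\mathrm{VI}&\to&\mathrm V&&&&\mathrm{II}&\to&\mathrm I\\
&&&\searrow&\mathrm{III}&\nearrow
\end{array}\tag{1.1}
$$

For one particle, Zotov [3] found an elliptic $2\times2$ linear problem for Painlevé VI. Aminov and Arthamonov [4] degenerated it to $2\times 2$ problems for Painlevé I–V along the paths VI→V→IV, VI→III→II and III→I. The full coalescence of one-particle linear problems in rational form is described in [5]. For $n$ particles, Lax pairs with one spectral parameter are known in the elliptic case [6, 7], and Bertola, Cafasso and Rubtsov [8] found them for all six systems.

The one-particle linear problems have a further property, discovered by Suleimanov [9] and established in the Calogero form by Zabrodin and Zotov [10]. In a suitable gauge, one component of the solution satisfies the Schrödinger equation of the quantized Painlevé Hamiltonian, with the spectral parameter as the coordinate. Analogues exist for some Garnier systems [11].

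The quantum $n$-particle Painlevé systems were studied in [12], where particular integral solutions are given. Matushko, Mostovskii and Zotov [7] recently derived a non-stationary equation of Inozemtsev type from boundary Knizhnik–Zamolodchikov (KZ) equations. There the coefficient of the time derivative is tied to the couplings, and no classical trajectory is involved. To our knowledge, the correspondence of [9, 10] has not been extended to the $n$-particle systems.

We obtain this extension here, for all six systems and all couplings. A wave function of $n$ particles needs $n$ coordinates, so we use linear problems with $n$ spectral parameters.

Several ingredients are known. The elliptic matrices below are classical elliptic Dunkl operators [13, 14]. Their use as Lax matrices, including the five-coupling case, is due to [15, 16]. Related flat connections appear in [17, 18]. Summing the components of a KZ solution to get a Calogero wave function is the idea of Matsuo and Cherednik [19], and the method of limits follows [4]. The new ingredients are the theta-function projection of Section 2.3 and the $n$-particle limits that preserve it.

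Section 2 treats the elliptic problem, and Sections 3–6 treat its limits. Section 7 proves that the resulting wave functions are independent.

### 1.1 Multi-particle Painlevé systems

The classical system is

$$
\ddot u_i=\frac12\frac{\partial\mathcal U}{\partial u_i},\qquad 
\mathcal U=\sum_iU(u_i,t)+2g^2\sum_{i<j}v(u_i,u_j),\tag{1.2}
$$

and the quantum system is

$$
2\partial_t\psi=(\Delta_z-\widehat{\mathcal U})\psi,\qquad 
\widehat{\mathcal U}=\sum_i\widehat U(z_i,t)+2g(g+1)\sum_{i<j}v(z_i,z_j).\tag{1.3}
$$

Potentials matter only up to functions of $t$, and we write $\equiv$ for equality in this sense. All constants are complex.

**VI.** Put $\tau=2\pi it$ and $\omega_r=(m_r+l_r\tau)/2$, where $(m_r,l_r)=(0,0),(1,0),(0,1),(1,1)$ for $r=0,\dots,3$. Then $v=\wp(x-y)+\wp(x+y)$ and

$$
U=\sum_r\nu_r^2\wp(x-\omega_r),\qquad \widehat U=\sum_r\mu_r(\mu_r+\eta_r)\wp(x-\omega_r),
$$

$$
\eta_r=(-1)^{m_rl_r},\qquad \mu_s=\tfrac12\sum_r(-1)^{l_rm_s+l_sm_r}\nu_r .
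$$

The map $\nu\mapsto\mu$ is an involution.

**V.** Put $\nu_{0,1}=(N\pm\nu)/2$, $\mu_{0,1}=(N\pm\mu)/2$ and $\rho_t=\rho e^{2t}$. Then $v=\sinh^{-2}(x-y)+\sinh^{-2}(x+y)$ and

$$
U=\frac{\nu_0^2}{\sinh^2x}-\frac{\nu_1^2}{\cosh^2x}-2\mu\rho_t\cosh2x+\rho_t^2\cosh^22x,
$$

$$
\widehat U=\frac{\mu_0(\mu_0+1)}{\sinh^2x}-\frac{\mu_1(\mu_1+1)}{\cosh^2x}-2\nu\rho_t\cosh2x+\rho_t^2\cosh^22x .
$$

The degenerate potentials, in which only the last term is absent, are treated in Section 3.2.

**IV.** Here $v=(x-y)^{-2}+(x+y)^{-2}$ and

$$
U=\frac{\nu_0^2}{x^2}+(\nu_0-2\mu_0)x^2+\frac{x^2(x^2+2t)^2}4,
$$

$$
\widehat U=\frac{\mu_0(\mu_0+1)}{x^2}+\left(\mu_0-2\nu_0-\tfrac12\right)x^2+\frac{x^2(x^2+2t)^2}4 .
$$

**III.** Here $v=\sinh^{-2}(x-y)$ and

$$
U=Ae^{-4x}+Be^{-2x}+Ce^{2x+2t}+De^{4x+4t},\qquad \widehat U(x,t)=U(x-t,t).
$$

The constants may vanish, so the types $D_6$, $D_7$ and $D_8$ are all included.

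**II and I.** Here $v=(x-y)^{-2}$ and

$$
U=\widehat U=a_4(x^4+tx^2)+a_3(x^3+tx/2)+a_2x^2+a_1x .\tag{1.4}
$$

Painlevé II is $U=x^4+tx^2+2\alpha x$, and Painlevé I is $U=4x^3+2tx$.

**Theorem 1.** *For each of these systems, every $n\ge1$ and all values of the constants, the matrices $L_i,M$ of size $2^nn!$ and the row $\ell$ constructed below have the following properties.*

1. *For a curve $u(t)$ with $p=\dot u$, the system*
$$\partial_{z_i}\Psi=L_i\Psi\quad(i=1,\dots,n),\qquad \partial_t\Psi=M\Psi\tag{1.5}$$
*is compatible if and only if $u(t)$ solves (1.2).*
2. *In that case $\psi=\exp(-\frac12\int\kappa\,dt)\,\ell\Psi$ solves (1.3) for every solution $\Psi$ of (1.5). The function $\kappa(u,p,t)$ is defined by identity (c) below.*
3. *For classical initial data outside a proper analytic subset, the map $\Psi\mapsto\psi$ is injective. As the trajectory and $\Psi$ vary, the $z$-jets of $\psi$ of any fixed order at a regular point span the space of all such jets.*
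4. *Every arrow of (1.1) is realized by a limit of $(L_i,M,\ell)$.*

Together with the two pairs of Section 3.2, the theorem covers all parameter values of Takasaki's systems, on both the classical and the quantum side.

### 1.2 Form of the linear problems

The components of $\Psi$ are labelled by signed permutations $w=(\varepsilon,\pi)$, which act by $wu=(\varepsilon_1u_{\pi(1)},\dots,\varepsilon_nu_{\pi(n)})$. Thus $\Psi\in(\mathbb C^2)^{\otimes n}\otimes\mathbb C^{n!}$. In matrix formulas, $u_i$ and $p_i$ denote the diagonal matrices with entries $u_{\pi(i)}$ and $p_{\pi(i)}$. We put $(s_{ij}\Psi)_{\varepsilon,\pi}=\Psi_{\varepsilon,\pi\circ(ij)}$.

All our problems have the form

$$
L_i=p_i\sigma_3^{(i)}+T_i,\qquad 
T_i=\begin{pmatrix}0&K_+(u_i,z_i)\\K_-(u_i,z_i)&0\end{pmatrix}^{(i)}+g\sum_{j\ne i}R^{(ij)}s_{ij},\tag{1.6}
$$

$$
M=-\frac12\sum_i\sigma_3^{(i)}\frac{\partial T_i}{\partial u_i}.\tag{1.7}
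$$

Superscripts indicate the factors $\mathbb C^2$. The $4\times4$ matrix $R$ is written in the basis $++,+-,-+,--$ and depends on $u^\pm=u_i\pm u_j$ and $z^\pm=z_i\pm z_j$. The derivative in (1.7) acts on the coefficients in (1.6).

Write $\partial_i=\partial_{z_i}$, $\nabla_i\ell=\partial_i\ell+\ell L_i$ and
$$\mathcal D=\partial_t+\sum_j\Big(p_j\partial_{u_j}+\tfrac12\,\partial_{u_j}\mathcal U\;\partial_{p_j}\Big).$$
We shall prove three identities in the independent variables $u,p,z,t$:

- **(a)** $\partial_iL_j=\partial_jL_i$ and $[L_i,L_j]=0$.
- **(b)** $\mathcal DL_i-\partial_iM+[L_i,M]=0$.
- **(c)** $2(\mathcal D\ell+\ell M)-\sum_i\nabla_i^2\ell+\widehat{\mathcal U}\ell=\kappa\ell$, with a scalar $\kappa$ independent of $z$.

These imply parts 1 and 2 of the theorem. Indeed, by (b), along any curve with $p=\dot u$ the matrix $\dot L_i-\partial_iM+[L_i,M]$ is diagonal with entries $\big(w(\ddot u-\frac12\nabla_u\mathcal U)\big)_i$. Identity (c) applied to $\Psi$ gives (1.3).

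The following operations preserve (1.6), (1.7) and (a)–(c).

- **Scaling by $\delta$.** Substitute $u_j\to u_0+\delta u_j$, $z_j\to z_0+\delta z_j$, $t\to t_0+\delta^2t$ and $p\to p/\delta$. Multiply $L_i$ by $\delta$, and multiply $M$ and the potentials by $\delta^2$.
- **Gauging by $\gamma$.** Put $\Gamma=\operatorname{diag}(\gamma,1)^{\otimes n}$. Replace $L_i,M,\ell$ by $\Gamma^{-1}L_i\Gamma$, $\Gamma^{-1}M\Gamma$, $\gamma^{-n}\ell\Gamma$. This multiplies $K_\pm$ by $\gamma^{\mp1}$, the upper right corner of $R$ by $\gamma^{-2}$, and its lower left corner by $\gamma^2$.
- **Limits.** Suppose that $T_i$, $\ell$ and the potentials (up to functions of $t$) converge locally uniformly, and that $\lim\ell\neq0$. All these functions are holomorphic, so their derivatives converge too. Then $\kappa$ converges by (c), and (a)–(c) hold in the limit.

Let $\mathbf 1=(1,\dots,1)$, and let $\mathbf 1_+$ be the row that sums the components with $\varepsilon=(+,\dots,+)$. Gauging fixes $\mathbf 1_+$, and it takes $\mathbf 1$ to $\mathbf 1_+$ in the limit $\gamma\to\infty$.

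## 2 Elliptic linear problem for the Painlevé VI system

### 2.1 The Lax matrices

Let $\mathbf e(x)=e^{2\pi ix}$, let $\theta$ be the odd Jacobi theta function, and put

$$
k(a,b)=\frac{\theta'(0)\theta(b-a)}{\theta(a)\theta(b)},\qquad 
K(u,z)=\sum_{r=0}^3\nu_r\,\mathbf e(l_rz)\,k(u-\omega_r,2z).\tag{2.1}
$$

The problem is (1.6) with $K_\pm(u,z)=K(\pm u,z)$ and

$$
R=\begin{pmatrix}
k(u^-,z^-)&0&0&k(u^+,z^+)\\
0&k(u^-,z^+)&k(u^+,z^-)&0\\
0&k(-u^+,z^-)&k(-u^-,z^+)&0\\
k(-u^+,z^+)&0&0&k(-u^-,z^-)
\end{pmatrix}.\tag{2.2}
$$

For $n=1$ this is Zotov's problem [3] in rescaled variables. The row $\ell$ is

$$
\ell_w=\Theta(z+wu),\qquad \Theta(x)=\sum_{\lambda\in\Lambda}\mathbf e\big(\tfrac\tau2(\lambda,\lambda)+(\lambda,x)\big),\qquad\Lambda=\mathbb Z^n .\tag{2.3}
$$

The proofs are simplest in terms of the root system $B_n$ and its Weyl group $W$. For long roots, $(\alpha,\alpha)=2$, put $K_\alpha=g\,k((\alpha,u),(\alpha,z))$. For short roots put $K_{\pm e_i}=K(\pm u_i,\pm z_i)$. Then $K_{-\alpha}=-K_\alpha$.

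Let a function $f(u,p)$ act as the diagonal matrix with entries $f(wu,wp)$, and let $(s_\alpha\Psi)_w=\Psi_{s_\alpha w}$. In this notation, for $\xi\in\mathbb C^n$,

$$
L_\xi=(p,\xi)+T_\xi,\qquad T_\xi=\sum_{\alpha>0}(\alpha,\xi)K_\alpha s_\alpha,\qquad 
M=-\frac12\sum_{\alpha>0}(\alpha,\alpha)K'_\alpha s_\alpha ,\tag{2.4}
$$

where the prime is the derivative with respect to $(\alpha,u)$.

The Appendix proves the following properties. In them $m,l\in\Lambda$, and $\partial_{u,\alpha}$, $\partial_{z,\alpha}$ are derivatives along $\alpha$.

- **(K1)** $K_\alpha(u+m+\tau l,z)=\mathbf e((z,l-s_\alpha l))K_\alpha(u,z)$.
- **(K2)** The poles of $K_\alpha$ in $u$ are simple and lie on the hyperplanes $u-s_\alpha u=m+\tau l$. The residue in $(\alpha,u)$ is $c\,\mathbf e((z,l))$, where the constant $c$ is the same for $W$-equivalent hyperplanes.
- **(K3)** $\partial_tK_\alpha=-\frac12\partial_{z,\alpha}K_\alpha'$.
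- **(K4)** $k(a,b)k(-a,b)=\wp(b)-\wp(a)$ and $K(u,z)K(-u,z)\equiv U^\vee(z)-U(u)$, where $U^\vee=\sum_r\mu_r^2\wp(x-\omega_r)$.
- **(K5)** $(\partial_{u,\alpha}+\partial_{z,\alpha})\big(K_\alpha\Theta(z+u)\big)=\big(G_\alpha^\vee(z)-G_\alpha(u)\big)\Theta(z+s_\alpha u)$.

In (K5), $G_\alpha(x)=G_\alpha^\vee(x)=2g\wp((\alpha,x))$ for long roots. For $\alpha=e_i$ we have $G_\alpha=G(u_i)$ and $G^\vee_\alpha=G^\vee(z_i)$, with

$$
G=\sum_r\eta_r\nu_r\wp(x-\omega_r),\qquad G^\vee\equiv\sum_r\eta_r\mu_r\wp(x-\omega_r).
$$

Note that $\widehat U\equiv U^\vee+G^\vee$.

### 2.2 Equation of zero curvature

The next lemma is known [13, 14, 16]. We include the residue proof in our conventions.

**Lemma.** *We have $[T_\xi,T_\eta]=0$. The sum $S=\sum_iT_i^2$ is a scalar, and $S\equiv\mathcal U^\vee(z)-\mathcal U(u)$, where $\mathcal U^\vee$ is obtained from $\mathcal U$ by replacing $U$ with $U^\vee$.*

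*Proof.* The terms of $T_\xi T_\eta$ with equal roots are symmetric in $\xi,\eta$, and by (K4) they give the stated value of $S$. For $w\ne1$ consider the tensor

$$
C_w(u)=\sum_{\alpha,\beta>0,\ s_\alpha s_\beta=w}\alpha\otimes\beta\;K_\alpha(u,z)K_\beta(s_\alpha u,z).
$$

We must show that its antisymmetric part and its trace vanish.

Take a hyperplane $u-s_\gamma u=m+\tau l$. The sum can be singular there only if $s_\gamma w$ is a reflection $s_\beta$. In that case the singular terms are those indexed by $(\gamma,\beta)$ and $(\beta,\pm s_\beta\gamma)$. By (K1) and (K2), their total residue is

$$
c\,\mathbf e((z,s_\beta l))\,K_\beta(u,z)\,\big(\gamma\otimes\beta+\beta\otimes s_\beta\gamma\big).
$$

The tensor in parentheses equals $\gamma\otimes\beta+\beta\otimes\gamma-\frac{2(\beta,\gamma)}{(\beta,\beta)}\beta\otimes\beta$, which is symmetric and traceless. Hence the antisymmetric part and the trace of $C_w$ are entire in $u$.

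By (K1) they are $\Lambda$-periodic and acquire the factor $\mathbf e((z-wz,l))$ under $u\to u+\tau l$. A nonzero Fourier coefficient would force $z-wz\in\Lambda^*+\tau\Lambda^*$, which fails for generic $z$. ∎

Both $\partial_{z,\xi}T_\eta$ and $[(p,\xi),T_\eta]$ are sums of terms proportional to $(\alpha,\xi)(\alpha,\eta)$, so they are symmetric in $\xi,\eta$. With the lemma this proves (a). Since $(p,\alpha)$ anticommutes with $s_\alpha$, we also have

$$
\sum_iL_i^2=(p,p)+S.\tag{2.5}
$$

To prove (b), consider the operators $y_\xi=\hbar\partial_{u,\xi}+T_\xi$ on functions of $u$. They commute, by the lemma and the same symmetry argument. Moreover,

$$
\sum_iy_i^2=\hbar^2\Delta_u-2\hbar M+S.
$$

The term of order $\hbar$ in $[y_\xi,\sum y_i^2]=0$ gives

$$
[T_\xi,M]=\tfrac12\partial_{u,\xi}S=-\mathcal D(p,\xi).
$$

Directly from (2.4) and (K3),

$$
[(p,\xi),M]=-\sum_{\alpha>0}(\alpha,\xi)(\alpha,p)K'_\alpha s_\alpha=-\partial_{u,p}T_\xi,\qquad \partial_{z,\xi}M=\partial_tT_\xi .
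$$

These three relations add up to (b).

### 2.3 Schrödinger equation

The heat equation $2\partial_t\Theta=\Delta\Theta$ gives
$$2\mathcal D\ell_w-\Delta_z\ell_w-2\sum_i(wp)_i\,\partial_i\ell_w=0 .$$
Therefore

$$
2(\mathcal D\ell+\ell M)-\sum_i\nabla_i^2\ell=-\ell\sum_iL_i^2-\Big[\sum_i\big(2(\partial_i\ell)T_i+\ell\,\partial_iT_i\big)-2\ell M\Big].
$$

By (2.4) and (K5), the square bracket equals

$$
\mathbf 1\sum_{\alpha>0}(\partial_{u,\alpha}+\partial_{z,\alpha})\big(K_\alpha\Theta(z+u)\big)\,s_\alpha
=\mathbf 1\sum_{\alpha>0}s_\alpha\big(G^\vee_\alpha(z)-G_\alpha(u)\big)\Theta(z+u).
$$

Here we used $G_\alpha(s_\alpha u)=G_\alpha(u)$. Now $\mathbf 1s_\alpha=\mathbf 1$, and $\sum_\alpha G_\alpha(u)$ is $W$-invariant. So the bracket is the scalar $\sum_\alpha(G_\alpha^\vee(z)-G_\alpha(u))$ times $\ell$.

Together with (2.5) and $\widehat{\mathcal U}\equiv\mathcal U^\vee+\sum_\alpha G^\vee_\alpha$, this proves (c), with

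$$
\kappa\equiv-(p,p)+\mathcal U(u)+\sum_{\alpha>0}G_\alpha(u).
$$

The argument used only (K1)–(K5) and the heat equation. For long roots the Appendix proves these for any root lattice of type $A$, $D$ or $E$. With Section 7 this gives a second result.

**Theorem 2.** *Take a root system of type $A$, $D$ or $E$ with $(\alpha,\alpha)=2$, and let $\Lambda$ be its root lattice. Then parts 1–3 of Theorem 1 hold for the problem (2.3), (2.4) of size $|W|$, with*
$$\mathcal U=2g^2\sum_{\alpha>0}\wp((\alpha,u)),\qquad\widehat{\mathcal U}=2g(g+1)\sum_{\alpha>0}\wp((\alpha,z)).$$

## 3 Linear problem for the Painlevé V system

### 3.1 The general case

Scale by $\delta=1/(\pi i)$, with $u_0=z_0=0$. Then $h=e^{\pi i\tau}=h_0e^{2t}$, and we let $h_0\to0$.

By the expansion (A.2), the rescaled kernels are $k=\coth a-\coth b+O(h^2)$ and

$$
K=\nu_0(\coth u-\coth2z)+\nu_1(\tanh u-\coth2z)-\frac{\nu_2+\nu_3}{\sinh2z}+4(\nu_3-\nu_2)h\sinh2(u-z)+O\big(h^2\max_r|\nu_r|\big).
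$$

Put $\nu_{2,3}=\mu/2\mp\rho/(8h_0)$. Since $\Theta\to1$, the limit is (1.6), (2.2) with

$$
\ell=\mathbf 1,\qquad k(a,b)=\coth a-\coth b,
$$

$$
K=\nu_0\coth u+\nu_1\tanh u-\mu_0\coth z-\mu_1\tanh z+\rho_t\sinh2(u-z).\tag{3.1}
$$

The left-hand sides of (K4) and (K5) converge. Hence the potentials converge up to functions of $t$, and their limits are determined by

$$
K(u,z)K(-u,z)\equiv U^\vee(z)-U(u),\qquad(\partial_u+\partial_z)K\equiv G^\vee(z)-G(u),\qquad\widehat U\equiv U^\vee+G^\vee.\tag{3.2}
$$

The product in (3.2) is the difference of the squares of the even and odd parts of $K$ in $u$:

$$
(\mu_0\coth z+\mu_1\tanh z+\rho_t\cosh2u\sinh2z)^2-(\nu_0\coth u+\nu_1\tanh u+\rho_t\sinh2u\cosh2z)^2 .
$$

The mixed terms cancel because $\mu_0+\mu_1=\nu_0+\nu_1$. Also $G^\vee=\mu_0\sinh^{-2}z-\mu_1\cosh^{-2}z$. This gives the potentials V of Section 1.1.

### 3.2 The degenerate case

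It is convenient to rewrite (3.1) as

$$
K=N\coth2u+\frac{\nu}{\sinh2u}-N\coth2z-\frac\mu{\sinh2z}+\rho_t\sinh2(u-z).\tag{3.3}
$$

**Classical degenerate V.** Substitute $z_j\to z_j+X$, $\mu\to\mu e^{2X}/2$, $\rho\to2\rho e^{-2X}$, and let $X\to+\infty$. In $R$, the function $\coth z^+$ becomes $1$. The row is still $\mathbf 1$, and

$$
K=\nu_0\coth u+\nu_1\tanh u-N-\mu e^{-2z}-\rho_te^{2z-2u}.
$$

The classical system has the pair potential V, and the quantum system has the pair potential III. The external potentials are

$$
U=\frac{\nu_0^2}{\sinh^2x}-\frac{\nu_1^2}{\cosh^2x}-2\mu\rho_t\cosh2x,
$$

$$
\widehat U=\mu^2e^{-4x}+2\mu(N+1)e^{-2x}-2\nu\rho_te^{2x}+\rho_t^2e^{4x}.
$$

**Quantum degenerate V.** Substitute instead $u_j\to u_j+X$, $\nu\to\nu e^{2X}/2$, $\rho\to2\rho e^{-2X}$. Now $\coth u^+$ becomes $1$, and

$$
K_\pm=\pm\big(N+\nu e^{-2u}+\rho_te^{2u\mp2z}\big)-\mu_0\coth z-\mu_1\tanh z .
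$$

The classical pair potential is III, the quantum one is V, and

$$
U=\nu^2e^{-4x}+2N\nu e^{-2x}-2\mu\rho_te^{2x}+\rho_t^2e^{4x},
$$

$$
\widehat U=\frac{\mu_0(\mu_0+1)}{\sinh^2x}-\frac{\mu_1(\mu_1+1)}{\cosh^2x}-2\nu\rho_t\cosh2x .
$$

Parts 1–3 of Theorem 1 hold for both pairs.

## 4 Linear problem for the Painlevé IV system

Scale (3.1) by $\delta\to0$, with $u_0=z_0=t_0=0$. Keep $\nu_0$ and $\mu_0$ fixed, and put

$$
\nu_1=-\frac1{2\delta^4},\qquad\mu_1=\nu_0+\nu_1-\mu_0,\qquad\rho=\frac1{4\delta^4}.
$$

The terms with large coefficients combine into

$$
\frac1{2\delta^3}\Big[\tfrac12e^{2\delta^2t}\sinh2\delta(u-z)-\tanh\delta u+\tanh\delta z\Big]\ \longrightarrow\ t(u-z)+\frac{(u-z)^3}3+\frac{u^3-z^3}6 .
$$

We obtain (1.6), (2.2) with

$$
\ell=\mathbf 1,\qquad k=\frac1a-\frac1b,\qquad K=\frac{\nu_0}u-\frac{\mu_0}z+\frac12(u-z)(u^2-uz+z^2+2t).\tag{4.1}
$$

The relations (3.2) persist. They give the classical potential IV, together with

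$$
U^\vee=\frac{\mu_0^2}{z^2}+(\mu_0-2\nu_0)z^2+\frac{z^2(z^2+2t)^2}4,\qquad G^\vee=\frac{\mu_0}{z^2}-\frac{z^2}2 .
$$

The sum $U^\vee+G^\vee$ is the quantum potential IV. For $n=1$, the problems (3.1) and (4.1) are those of [4, Sections 2.1 and 3] in rescaled variables.

## 5 Linear problem for the Painlevé III system

Assume first that $AD\ne0$. In (3.3) substitute $u_j\to u_j+X$ and $z_j\to z_j-X'$, where

$$
e^{-2X}=\frac{\sqrt A}{2N},\qquad e^{-2X'}=\frac{\sqrt D}{2N},\qquad 
\nu=\frac B{2\sqrt A},\qquad\mu=\frac C{2\sqrt D},\qquad\rho=-\frac{\sqrt A\sqrt D}N .
$$

Gauge by $\gamma=2N$ and let $N\to\infty$. We use the expansions $\coth x=1+2e^{-2x}+O(e^{-4x})$ and $1/\sinh x=2e^{-x}+O(e^{-3x})$ as $\operatorname{Re}x\to+\infty$. The limit is $\ell=\mathbf 1_+$ and

$$
\begin{aligned}
K_+&=1-e^{2(u-z+t)},\\
K_-&=D\big(e^{4z}+e^{2(t+u+z)}\big)-A\big(e^{-4u}+e^{2(t-u-z)}\big)-Be^{-2u}+Ce^{2z},
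\end{aligned}\tag{5.1}
$$

$$
R=\begin{pmatrix}
\coth u^--\coth z^-&0&0&0\\
0&1+\coth u^-&1-\coth z^-&0\\
0&-1-\coth z^-&1-\coth u^-&0\\
2De^{2z^+}-2Ae^{-2u^+}&0&0&-\coth u^--\coth z^-
\end{pmatrix}.\tag{5.2}
$$

The same expansions take the potentials V to the potentials III. For these one checks directly that

$$
K_+K_-=\widehat U(z,t)-U(u,t).\tag{5.3}
$$

Formulas (5.1) and (5.2) are polynomial in $A,B,C,D$, so (a)–(c) also hold when $AD=0$. A single linear problem therefore serves for $D_6$, $D_7$ and $D_8$, and the degenerations between these types are specializations of its constants.

## 6 Linear problems for the Painlevé II and I systems

### 6.1 The limit from Painlevé III

Scale (5.1), (5.2) by $\delta\to0$ with $u_0=z_0=t_0=0$, and gauge by $\gamma=2\delta^2$. The rescaled classical and quantum potentials are $V_\delta(x+\delta t/2,t)$ and $V_\delta(x-\delta t/2,t)$, where

$$
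V_\delta=\delta^2\big(Ae^{2\delta^2t-4\delta x}+Be^{\delta^2t-2\delta x}+Ce^{\delta^2t+2\delta x}+De^{2\delta^2t+4\delta x}\big).
$$

Choose $A,B,C,D$ so that the $x$-derivatives of $V_\delta$ of orders $1,\dots,4$ at $x=t=0$ equal those of the polynomial (1.4). This is a nonsingular Vandermonde system.

The function $f=\partial_xV_\delta$ satisfies

$$
(\partial_x^2-4\delta^2)(\partial_x^2-16\delta^2)f=0,\qquad12\,\partial_tf=(\partial_x^2+8\delta^2)f,
$$

and its initial data do not depend on $\delta$. At $\delta=0$ the solution with these data is the $x$-derivative of (1.4). By continuous dependence on $\delta$, both potentials converge to (1.4), up to functions of $t$.

Next, $K_+\to z-u$, and (5.3) then gives the limit of $K_-$. The lower left corner of $R$ becomes $8\delta^5(De^{2\delta z^+}-Ae^{-2\delta u^+})$. To find its limit, differentiate

$$
(\partial_x^2-4\delta^2)V_\delta\big|_{t=0}=12\delta^4(Ae^{-4\delta x}+De^{4\delta x})
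$$

once and twice at $x=0$. This gives

$$
48\delta^5(D-A)=6a_3-4\delta^2a_1,\qquad192\delta^6(A+D)=24a_4-8\delta^2a_2 .
$$

So $8\delta^5(D-A)\to a_3$, while $16\delta^6A$ and $16\delta^6D$ both tend to $a_4$. The limiting problem is

$$
\ell=\mathbf 1_+,\qquad K_+=z-u,\qquad K_-=\frac{U(z,t)-U(u,t)}{z-u},
$$

$$
R=\frac{\sigma_3\otimes1}{u^-}-\frac{\Pi}{z^-}+\big(a_3+a_4(u^++z^+)\big)\,E\otimes E,\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\tag{6.1}
$$

where $\Pi$ is the permutation of $\mathbb C^2\otimes\mathbb C^2$.

For $a_4\neq0$, a scaling with shifts and a gauging bring (6.1) to the normalization of Painlevé II. The arrow II→I is the limit $a_4\to0$.

### 6.2 The limit from Painlevé IV

Scale (4.1) by $\delta\to0$, with

$$
u_0=-z_0=\frac1{2\delta^3},\qquad t_0=-u_0^2,\qquad\nu_0=-\frac{u_0^4}2,\qquad\mu_0=\nu_0-\alpha .
$$

In the old variables,

$$
K=\frac\alpha z+\frac{u-z}2\Big[(u-z)^2+uz+\frac{u_0^4}{uz}+2t\Big].
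$$

Substitute the new variables. Before multiplication by $\delta$ we find

$$
K_+=\delta^{-5}\big(u-z+o(1)\big),\qquad K_-=-\delta^3\big((u+z)(u^2+z^2+t)+2\alpha+o(1)\big).
$$

The lower left corner of $R$ is $\delta^7(u^++z^++o(1))$, and the upper right corner is $O(\delta^3)$. After multiplication by $\delta$ and gauging by $\gamma=-\delta^{-4}$, the limit is (6.1) with $U=x^4+tx^2+2\alpha x$.

This completes the proof of parts 1, 2 and 4 of Theorem 1.

## 7 Independence of the wave functions

Fix a regular point $(z,t)$. For a polynomial $Q$ in $n$ variables,
$$Q(\partial_z)(\ell\Psi)=(Q(\nabla)\ell)\Psi .$$
The row $Q(\nabla)\ell$ is polynomial in $p$. If $Q_0$ is the top homogeneous part of $Q$, the part of $Q(\nabla)\ell$ of degree $\deg Q$ has the entries $\ell_wQ_0(wp)$.

**Injectivity.** For generic $p$ the points $wp$ are distinct. Hence there are monomials $Q_1,\dots,Q_{|W|}$ with $\det(Q_a(wp))\not\equiv0$. It suffices to show that the determinant of the rows $Q_a(\nabla)\ell$ is not identically zero in $(u,p)$. Wherever it is nonzero, $\psi=0$ forces $\Psi=0$.

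If $\ell$ is (2.3) or $\mathbf 1$, the top part of this determinant in $p$ is $\prod_w\ell_w\cdot\det(Q_a(wp))$, which is not identically zero.

If $\ell=\mathbf 1_+$, replace $p$ by $\lambda p$ and gauge by $\gamma=1/\lambda$. The upper right corner of $R$ vanishes in these cases, so as $\lambda\to\infty$,

$$
\lambda^{-1}L_i\to J_i=\begin{pmatrix}p_i&K_+(u_i,z_i)\\0&-p_i\end{pmatrix}^{(i)},\qquad\lambda^{-\deg Q_a}Q_a(\nabla)\ell\to\ell\,Q_a(J).
$$

The $J_i$ commute and have the joint eigenvalues $wp$. Their joint eigenvectors are tensor products of the vectors $(1,0)$ and $(K_+,-2p_{\pi(i)})$. For generic $u$, the row $\mathbf 1_+$ vanishes on none of them. So the limiting determinant is again a nonzero multiple of $\det(Q_a(wp))$.

**Spanning of jets.** Suppose that the jets of some order lie in a proper subspace. Then some $Q\ne0$ satisfies $Q(\partial_z)\psi=0$ at the chosen point, for all trajectories and all $\Psi$. The values of $u$, $p$ and $\Psi$ at that point are arbitrary, so $Q(\nabla)\ell=0$ identically in $u$ and $p$. But its entry at the identity element $w=1$ has the top part $\ell_1Q_0(p)\not\equiv0$. This contradiction proves part 3.

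## 8 Conclusion

Every $n$-particle Painlevé system has a linear problem of the form (1.5)–(1.7), and these problems degenerate along the whole diagram (1.1). For every Calogero coupling, they turn classical trajectories into exact solutions of the quantum $n$-body equation. By part 3 of Theorem 1, finite combinations of these solutions match any holomorphic solution of (1.3) to any finite order at a regular point.

As in the one-particle correspondence, the coefficient of $\partial_t$ in (1.3) is fixed. Other values of this coefficient, and the convergence of infinite superpositions, are not treated here.

## Appendix: Elliptic functions

### A.1 The kernel $k$

The function $k(a,b)$ is the Kronecker function $\phi(a,-b)$. It has residue $1$ at $a=0$ and satisfies the classical identities (see [3, 20])

$$
\begin{gathered}
k(-a,-b)=k(b,a)=-k(a,b),\qquad k(a+1,b)=k(a,b),\qquad k(a+\tau,b)=\mathbf e(b)k(a,b),\\
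k(a,b)k(-a,b)=\wp(b)-\wp(a),\qquad\partial_tk=-\partial_a\partial_bk .
\end{gathered}\tag{A.1}
$$

These give (K1)–(K4) for long roots. With $h=e^{\pi i\tau}$ and $|\operatorname{Re}a|,|\operatorname{Re}b|<\pi\operatorname{Im}\tau$, its Fourier expansion is

$$
\frac1{\pi i}\,k\Big(\frac a{\pi i},\frac b{\pi i}\Big)=\coth a-\coth b-4\sum_{m,l\ge1}h^{2ml}\sinh(2ma-2lb).\tag{A.2}
$$

### A.2 The kernel $K$

By (A.1), $K$ is $1$-periodic in both arguments, and

$$
K(-u,-z)=-K(u,z),\qquad K(u+\tau,z)=\mathbf e(2z)K(u,z),\qquad K(u,z+\tau)=\mathbf e(2u)K(u,z),
$$

$$
\operatorname*{Res}_{u=\omega_r}K=\nu_r\mathbf e(l_rz),\qquad\operatorname*{Res}_{z=\omega_r}K=-\mu_r\mathbf e(l_ru).\tag{A.3}
$$

This gives (K1) and (K2).

Since $\partial_t\omega_r=\pi il_r$, the $r$-th term of (2.1) has $t$-derivative $-\nu_r\mathbf e(l_rz)(\partial_a\partial_bk+\pi il_r\partial_ak)$. This equals $-\frac12\partial_u\partial_z$ of the same term, which is (K3).

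The product $K(u,z)K(-u,z)$ is even and elliptic in each variable. By (A.3), its principal parts are $-\nu_r^2(u-\omega_r)^{-2}$ in $u$ and $\mu_r^2(z-\omega_r)^{-2}$ in $z$. This gives (K4).

### A.3 Proof of (K5)

**Short roots.** Here $\Theta(x)=\prod_i\vartheta(x_i)$, where $\vartheta(x)=\sum_j\mathbf e(\tau j^2/2+jx)$. The function $\vartheta$ is even, has a simple zero at $\omega_3$, and satisfies
$$\vartheta(x+\omega_r)=\eta_r\mathbf e(-l_rx)\vartheta(x-\omega_r).$$

Hence $F=K(u,z)\vartheta(z+u)/\vartheta(z-u)$ is elliptic in $u$ and in $z$. By (A.3), its residues at $u=\omega_r$ and at $z=\omega_r$ are the constants $\eta_r\nu_r$ and $-\eta_r\mu_r$. The only other pole in $u$ is at $z+\omega_3$, and its residue is fixed by the residue theorem. Thus

$$
F=\sum_r\eta_r\nu_r\big[\zeta(u-\omega_r)-\zeta(u-z-\omega_3)\big]+f(z).
$$

The derivative $f'$ is elliptic with principal parts $\eta_r\mu_r(z-\omega_r)^{-2}$, so $f'\equiv G^\vee$. Therefore $(\partial_u+\partial_z)F\equiv G^\vee(z)-G(u)$. Since $\partial_u+\partial_z$ annihilates $\vartheta(z-u)$, this is (K5).

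**Long roots.** Split the sum (2.3) into cosets of $\mathbb Z\alpha$. This writes $\Theta(x)$ as a combination of $f_0((\alpha,x))$ and $f_1((\alpha,x))$, with coefficients that depend only on the component of $x$ orthogonal to $\alpha$. Here

$$
f_c(y)=\sum_{j\in c+2\mathbb Z}\mathbf e(\tau j^2/4+jy/2).
$$

It therefore suffices to prove, for $f=f_0$ and $f=f_1$, that

$$
(\partial_a+\partial_b)\big(k(a,b)f(a+b)\big)=\big(\wp(b)-\wp(a)\big)f(b-a).\tag{A.4}
$$

Each $f$ is even and satisfies $f(y+1)=\pm f(y)$ and $f(y+2\tau)=\mathbf e(-\tau-y)f(y)$. So it has one zero $y_0$ modulo $\mathbb Z+2\tau\mathbb Z$.

The function $F=k(a,b)f(a+b)/f(b-a)$ is elliptic in $a$ with periods $1$ and $2\tau$. Its residues at $a=0$ and $a=\tau$ are both $1$, so the residue at its remaining pole $a=b+y_0$ is $-2$. As this residue is constant, $\partial_a+\partial_b$ removes that pole, and

$$
(\partial_a+\partial_b)F=-\wp(a)+\chi(b)
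$$

for some function $\chi$. The antisymmetry $F(b,a)=-F(a,b)$ forces $\chi=\wp$. This proves (A.4).
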